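\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Inversions in Labeled Chip-Firing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labeled chip-firing on a line sorts an even number of chips, but need not sort an odd number. Hopkins, McConville, and Propp conjectured that $2m+1$ chips always end with at most $m$ inversions. We prove this conjecture. The bound is best possible, and it implies the sorting theorem for an even number of chips.
\end{abstract}

\maketitle

\section{Introduction}

Labeled chip-firing starts with chips $1,\dots,n$ at the origin of $\mathbb Z$. A move selects two chips at a common site and sends the smaller one step left and the larger one step right. The process stops when no two chips share a site. Reading the chips from left to right then gives a permutation, see Example~\ref{ex1}.

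Hopkins, McConville, and Propp \cite{HMP} proved that for even $n$ this permutation is always the identity. Klivans and Liscio \cite{KL} gave a second proof. They showed that the final moves form a rigid diamond in the firing order poset, and that each of these moves occurs with exactly two chips present. Later work has treated other graphs, including trees and stars \cite{MN,IKL,GLS}.

For odd $n=2m+1$ the diamond is no longer rigid and the outcome depends on the choices made. For example, the largest chip can be left at the origin throughout, which produces $m$ inversions. It was conjectured in \cite[Section 3]{HMP} that no outcome has more, and this was checked there for $n\le 9$, see also \cite{OEIS}. The position bounds of \cite{HMP} do not by themselves exclude a quadratic number of inversions, and we know of no earlier linear bound.

Here we prove the conjecture for all $m$. This strengthens the main theorem of \cite{HMP} and \cite{KL}: a run with $2m$ chips is a run with $2m+1$ chips in which the largest never moves, and that chip uses up all $m$ inversions.

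Our proof starts from the diamond of \cite{KL}, which we divide into $m$ waves. These resemble the passes used by Ayyer, Hathcock, and Tetali \cite{AHT} for a related toppling process, but in our setting each wave may end at a different site. We study one label threshold at a time, as in the zero-one principle for sorting networks \cite{Knuth}, and charge the inversions to the waves. We also need a new restriction on the positions of two chips at once. Its proof builds on the piecewise linear statistics and the stabilization argument of \cite{HMP}.

Section~\ref{main} contains the proof of the conjecture. Section~\ref{related} derives the even case and some other consequences, and Section~\ref{discussion} describes what remains open.

\section{Near-Sorting}\label{main}

Fix $m\ge1$ and $n=2m+1$. A \emph{run} is a sequence of moves from the initial configuration, continued until no move is available. A configuration is \emph{reachable} if it occurs in some run. The \emph{rank} of chip $c$ is $n+1-c$, so the largest chip has rank $1$.

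\begin{example}\label{ex1}
Let $n=7$ and fire the pairs
\[
45,\ 67,\ 46,\ 57,\ 56,\ 12,\ 26,\ 67,\ 23,\ 36,\ 12,\ 23,\ 14,\ 24
\]
in this order. The sites $-3,\dots,3$ end with the chips $1,2,5,4,3,6,7$. This permutation has $3=m$ inversions.
\end{example}

\begin{theorem}\label{mainthm}
Let $w$ be the final permutation of a run with $2m+1$ chips.
\begin{enumerate}
\item[(a)] For every $z$, at most one of the first $z$ entries of $w$ exceeds $z$.
\item[(b)] The permutation $w$ has at most $m$ inversions.
\end{enumerate}
\end{theorem}

The proof has four steps:
\begin{enumerate}
\item Show that a chip at its extreme position keeps larger chips away from theirs.
\item Divide the last moves into $m$ waves, each of which creates two cuts.
\item Bound the number of chips on the wrong side of each cut.
\item Charge each inversion to a wave.
\end{enumerate}

Write $y^+=\max(y,0)$ and $T(y)=y^+(y^++1)/2$. For a function $F$ on $\mathbb Z$, write $\Delta F(x)=F(x-1)-2F(x)+F(x+1)$. We use two known results. For the first, see \cite{ALSSTW} and \cite[Lemmas 2 and 4, Propositions 3 and 5]{HMP}.

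\begin{theorem}\label{unlabeled}
Every finite unlabeled configuration on $\mathbb Z$ has a unique stabilization.
\begin{enumerate}
\item The stabilization of $k$ chips at the origin occupies the sites $x$ with $|x|\le\lfloor k/2\rfloor$, except that the origin is empty when $k$ is even. On the way, site $x$ fires $T(\lfloor k/2\rfloor-|x|)$ times.
\item Let $\alpha<\beta$ and $\alpha\le y\le\beta$. One chip at each site strictly between $\alpha$ and $\beta$, together with an extra chip at $y$, stabilizes to $[\alpha,\beta]\setminus\{\alpha+\beta-y\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Lemma 12]{HMP}}]\label{bounds}
In a reachable configuration, none of the $k$ largest chips is left of $-\lfloor k/2\rfloor$, and none of the $k$ smallest is right of $\lfloor k/2\rfloor$.
\end{theorem}

Reflecting the line and replacing each label $c$ by $n+1-c$ takes runs to runs. Thus every definition and lemma below has a mirror image, which we use freely.

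\subsection{Extreme Positions}

\begin{lemma}[Separation]\label{separation}
Suppose that in a reachable configuration the chip of rank $2a$ is at $-a$. Then for $1\le k\le 2a-2$, none of the $k$ largest chips is at $-\lfloor k/2\rfloor$.
\end{lemma}

\begin{proof}
Suppose otherwise, put $c=\lfloor k/2\rfloor$, and fix a sequence of moves leading to this configuration. Call the $k$ largest chips \emph{big} and the next $2a-k$ chips \emph{middle}. At each time, let $B$ be the unlabeled stabilization of the big chips alone.

Only a move involving exactly one big chip can change $B$. Suppose such a move occurs at $y$. Let $\alpha\le y<\beta$ be the nearest empty sites in the stabilization of the other big chips, and put $h=\alpha+\beta-y$. By Theorem~\ref{unlabeled}(2), the move changes $B$ by shifting a chip from $h-1$ to the empty site $h$. Moreover, if $y<h$, then $B$ contained $[y,h-1]$ before the move.

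In particular, $\min B$ never decreases. It starts at $-c$, and at the end it is at most $-c$, since a big chip is there. So $\min B=-c$ throughout. Let $H$ be the least site greater than $-c$ that is not in $B$. Initially $H=0$ if $k$ is even and $H=c+1$ if $k$ is odd. In the move above we have $h\ge H$, and $H$ drops by one if $h=H$ and is otherwise unchanged.

Let $W$ be the unlabeled configuration consisting of $B$ and the middle chips, and put $\varphi(x)=\sum_y W(y)(x-y)^+$. Then $\Delta\varphi=W$, and firing $x$ in $W$ raises $\varphi(x)$ by one and changes no other value. For any integer-valued $U$ we have:
\begin{equation}\label{safe}
\text{if $\varphi\le U$ and $W(x)>\Delta U(x)$, then $\varphi\le U$ after firing $x$ in $W$.}
\end{equation}
Indeed, $\varphi(x)=U(x)$ would force $\Delta\varphi(x)\le\Delta U(x)$.

Define $U_H(x)=T(x+a-1)+V_H(x)$, where $V_H(x)=(x-H+1)^+$ for $H\le1$, and
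\[
V_H(x)=(x-H+c+2)^++x^++(x-1)^+-(x+c+1)^+-(x-H)^+
\]
for $1\le H\le c+1$. The two formulas agree at $H=1$. Put $q=H-1$ if $H\le 1$ and $q=H-c-2$ otherwise. Since $0\le\Delta T\le1$, the following hold for $-c<H\le c+1$:
\begin{enumerate}
\item[(i)] $\Delta U_H\le2$ everywhere, and $\Delta U_H\le1$ outside $[q,H-1]$, an interval contained in $[-c,H-1]$.
\item[(ii)] $U_{H-1}-U_H$ is the indicator function of $[q,\infty)$ if $H\le1$, and of $[q,H-1]$ otherwise.
\item[(iii)] $U_H(1-a)\le0$.
\end{enumerate}
We show that $\varphi\le U_H$ at all times. This contradicts (iii), because a middle chip ends at $-a$ and so $\varphi(1-a)\ge1$ at the end.

Consider the initial configuration. For $x>c$ we have $\varphi(x)=2ax$ and $V_H(x)\ge x$, so $U_H(x)-\varphi(x)\ge(x-a)(x-a+1)/2\ge0$. For $x\le c$, put $d=a-c-1$. For either parity of $k$,
\[
\varphi(x)=T(x+c)+(2d+1)x^+,\qquad T(x+a-1)-T(x+c)\ge d(x+c+1)^+,
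\]
and also $(x+c+1)^+\ge2x^+$. If $k$ is even, then $d\ge0$ and $V_0(x)\ge x^+$. If $k$ is odd, then $d\ge1$ and $V_{c+1}(x)\ge3x^+-(x+c+1)^+$. Both cases give $\varphi(x)\le U_H(x)$.

Now consider a move. If two middle chips fire at $x$, then $W(x)\ge2$, and $W(x)\ge3$ when $-c\le x<H$. So (i) and \eqref{safe} apply.

Suppose a big chip and a middle chip fire at $y$, with $y<h$. The effect on $W$ is that of firing $y,y+1,\dots,h-1$ in turn, and these firings are legal in $W$. If $h>H$, all these sites exceed $H$, and (i) and \eqref{safe} apply to each. If $h=H$, they apply to the sites below $q$. The remaining firings raise $\varphi$ by one at distinct sites of $[q,H-1]$, so $\varphi\le U_{H-1}$ afterwards by (ii).

No other move increases any value of $\varphi$, and by (ii) no move decreases $U_H$.
\end{proof}

\subsection{Waves and Cuts}

Let $u(x)$ be the number of firings still to come at site $x$. It starts at $T(m-|x|)$. For $|x|\le m$, site $x$ holds $1-\Delta u(x)$ chips.

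\begin{lemma}[Wave Structure]\label{waves}
At every time in every run:
\begin{enumerate}
\item For each $j\ge1$, the set $\{x:u(x)\ge j\}$ is an interval.
\item If $u(x)<m+x$, then $u(x+1)\le u(x)+1$. If $u(x)<m-x$, then $u(x-1)\le u(x)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Site $x$ can fire only if $\Delta u(x)<0$. So for an integer-valued affine function $\ell$, a site can join the set $\{u<\ell\}$ only when a neighbor is already in it. Taking $\ell=j$ gives (1). If $\ell(y)=y+v$ with $v\le m$, then $\{u<\ell\}$ starts as a right half-line, and therefore remains one. Taking $v=u(x)-x+1$ gives the first half of (2), and the second is its mirror image.
\end{proof}

Fix a run. Let $(x,j)$ denote the $j$th to last move at $x$. For $1\le j\le m$, \emph{wave $j$} consists of all the moves $(x,j)$, and $p_j$ is the site of the last of them.

Suppose $|x|\le m-j$, so that $(x,j)$ lies in the diamond of \cite{KL}. Just before this move, $u(x-1)$ and $u(x+1)$ belong to $\{j-1,j\}$, by Lemma~\ref{waves}(2) applied before and after the move. By Lemma~\ref{waves}(1), we have $u(x+1)=j$ exactly when $p_j>x$, and $u(x-1)=j$ exactly when $p_j<x$. So the move occurs with two chips present, unless $x=p_j$, in which case there are three.

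It follows that for $0\le j\le m-1$ and $j-m\le x<m-j$, there is an interval of time during which $u(x)=u(x+1)=j$. The set of chips at sites $\le x$ is constant during it and has $m+x+1$ elements. We call this set $S_j(x)$ a \emph{cut of level $j$}. There are $2(m-j)$ cuts of level $j$, ordered from left to right. The cuts of level $0$ are the proper initial segments of $w$.

While $u(x)=j$, the set of chips left of $x$ can only shrink, and the set of chips at or left of $x$ can only grow. Hence $S_j(x-1)\subset S_j(x)$, and the one chip \emph{between} these cuts is at $x$ when this period ends.

Let $1\le j\le m-1$ and $t=m-j$. If $x<p_j$, the cut $S_j(x)$ \emph{steps left} in wave $j$:
\[
S_{j-1}(x-1)=S_j(x)\setminus\{\alpha_x\},
\]
where $\alpha_x$ is the larger chip of the move $(x,j)$. For $x>-t$, the chip $\alpha_{x-1}$ takes part in this move, and the smaller chip of the move is the one between $S_{j-1}(x-2)$ and $S_{j-1}(x-1)$. By induction on $x$,
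\begin{equation}\label{carry}
\alpha_x\text{ exceeds every chip of }S_{j-1}(x-1)\setminus S_{j-1}(-t-1).
\end{equation}
If $x\ge p_j$, the cut instead \emph{steps right}, gaining one chip to become $S_{j-1}(x+1)$.

These steps account for all but two adjacent cuts of level $j-1$, which are \emph{born} in wave $j$. There are three kinds of wave.
\begin{itemize}
\item In an \emph{interior} wave, $|p_j|<t$. The move $(p_j,j)$ fires two chips $f<g$ and leaves a third chip $h$. The new cuts $L,R$ and their neighbors $A,B$ at level $j-1$ satisfy
\begin{equation}\label{birth}
L=A\cup\{f\},\qquad R=L\cup\{h\},\qquad B=R\cup\{g\}.
\end{equation}
The chip that $B$ gained in its step is one of $f,g,h$.
\item In a \emph{left} wave, $p_j\le-t$. The new cuts are the first and the second. The former first cut $S$ becomes the third cut $S\cup\{\beta\}$, and we say that it is \emph{displaced}. The second cut is $(S\cup\{\beta\})\setminus\{\gamma\}$, where $\gamma$ is the larger chip of the move $(-t,j)$.
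\item A \emph{right} wave is the mirror image of a left wave.
\end{itemize}
The two cuts of level $m-1$ are born in wave $m$, which we count as none of these kinds.

Following a cut from its birth down to level $0$ gives a \emph{strand}. Let $P_z$ be the strand whose final cut has $z$ chips, and call $z$ its \emph{index}. Strands never cross, and in each step the place of a strand in the list of cuts increases by $0$ or $2$. So a strand that is first at some level has been first since its birth, has odd index, and is never last.

\begin{example}\label{ex2}
In Example~\ref{ex1} we have $p_3=0$ and $p_2=p_1=-1$. Wave $2$ is a left wave and wave $1$ is interior. The strands are the columns below.
\[
\begin{array}{c|cccccc}
\text{level}&P_1&P_2&P_3&P_4&P_5&P_6\\ \hline
2&&&&&145&1345\\
1&14&&&145&1245&12345\\
0&1&12&125&1245&12345&123456
\end{array}
\]
\end{example}

\subsection{Misplaced Chips}

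Given a \emph{threshold} $z\in[1,2m]$, call the chips $\le z$ \emph{small} and the other $k=n-z$ chips \emph{large}. For a cut $S_j(x)$, let $r$ be the number of large chips in it and $s$ the number of small chips outside it. Then $s=r+m-k-x$. The \emph{excess} of the cut is $e=r+s-j$, and we call $(r,s,e)$ its \emph{values}. A cut is \emph{critical} if $r,s\ge1$ and $e\ge2$. It is \emph{deep} if $r,s\ge2$ and $e\ge3$.

To bound the excess, we depart from the given run. Start at the first moment when $u(x)=u(x+1)=j$, and fire sites left of $x$ until none of them can fire. We call the resulting reachable configuration a \emph{spreading} of $S_j(x)$.

\begin{lemma}[Excess Bound]\label{excess}
In a spreading of $S_j(x)$ with $j\ge1$, the cut has two chips at $x$, none at $x-j$, and one at every other site of $[-m,x]$. For $j=0$ it has one at every site of $[-m,x]$. If $r\ge1$, then
\begin{equation}\label{rbound}
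r\le x+1+\lfloor k/2\rfloor.
\end{equation}
For the $i$th cut from the left, \eqref{rbound} says that $e\le i+1$ if $z$ is odd and $e\le i$ if $z$ is even.
\end{lemma}

\begin{proof}
In a spreading, $\Delta u\ge0$ on $[-m,x-1]$ and $u(-m-1)=u(-m)=0$. So the increments of $u$ up to $x$ are nonnegative and nondecreasing. Since $j\le m+x$, Lemma~\ref{waves}(2) shows that the last is at most $1$. Thus $u(y)=(j-x+y)^+$ for $y\le x$, which gives the stated shape.

Put $c=\lfloor k/2\rfloor$. Large chips are never left of $-c$, so $r\ge1$ forces $-c\le x$. If $-c\le x-j$, the cut has $x+1+c$ chips at sites $\ge-c$. Otherwise it has one more, and firing $x,x-1,\dots,-c$ in turn moves one of them to $-c-1$. This proves \eqref{rbound}. The last statement follows from $i=m+x-j+1$.
\end{proof}

A cut is \emph{left-tight} for $z$ if $r\ge1$ and equality holds in \eqref{rbound}. In that case $s=\lceil z/2\rceil$. The mirror bound is $s\le\lfloor z/2\rfloor-x$ when $s\ge1$, and its equality case defines \emph{right-tight}. In particular, a critical cut that is first or last has excess exactly $2$.

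\begin{lemma}[Steps]\label{steps}
Suppose a strand steps left and then has values $(r,s,e)$ with $r\ge1$ and $e\ge2$. Then the chip it lost is large, so its values before the step were $(r+1,s,e)$, with one possible exception. In the exception the strand is first, $e=2$, $z$ is odd, and the strand is left-tight after the step but not before.
\end{lemma}

\begin{proof}
Suppose the strand is the $i$th and the lost chip is small. By \eqref{carry}, the new first cut has values $(r,s+i-1,e+i-1)$. Lemma~\ref{excess} forces $i=1$, $e=2$, and $z$ odd. The excess before the step was $0$.
\end{proof}

\begin{lemma}[Births]\label{births}
In an interior wave $j$, with notation as in \eqref{birth}, suppose $L$ is critical with values $(r,s,e)$.
\begin{enumerate}
\item If $f$ is small, then the strand of $A$ is deep at level $j$, with excess $e+1$.
\item If $f$ is large, then $h$ is small, so $h<f$, and $B$ has values $(r+1,s-1,e)$. If also $L$ is deep, then the strand of $B$ is deep at level $j$, with excess $e$.
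\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is small, $A$ has values $(r,s+1,e+1)$, and Lemma~\ref{steps} gives (1). If $f$ is large, so is $g$. If $h$ were large too, $B$ would have values $(r+2,s,e+2)$ after gaining a large chip, contrary to the mirror image of Lemma~\ref{steps}. So $h$ is small and $B$ has the stated values. The same mirror image gives the last assertion.
\end{proof}

Call $z$ \emph{heavy} in a left wave if $z$ is odd and the second cut born in that wave is left-tight for $z$ with $r\ge2$. If the strand displaced by such a wave has index greater than $z$, we call $z$ \emph{deferred} and call that strand a \emph{host} of $z$. We use the same terms in the mirror situation.

\begin{lemma}\label{deep}
Every deep cut has excess $3$. If $P_z$ is born in an interior wave $j$, and the strand of $A$ or of $B$ is deep for $z$ at level $j$, then $z$ is deferred.
\end{lemma}

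\begin{proof}
By Lemmas~\ref{steps} and~\ref{births}, a deep cut that arises from a step or an interior birth has a deep predecessor at the previous level, with at least the same excess. The predecessor is on the same strand, or on the nearest older strand to one side. Tracing predecessors, we reach a deep cut born in a wave that is not interior. It cannot be first or last, so up to symmetry it is the second cut born in a left wave. By Lemma~\ref{excess} its excess is $3$ and $z$ is heavy in that wave. This proves the first claim.

For the second, let $P$ be the strand displaced by this left wave. The chain of deep cuts begins strictly left of $P$. Followed forward, it never passes an older strand, so it stays strictly left of $P$. For the same reason $P_z$ is left of $P$. Thus $P$ is a host of $z$.
\end{proof}

The final cut of $P_z$ has $r=s$ for the threshold $z$. If $r\ge2$, it would be deep with excess at least $4$. This proves Theorem~\ref{mainthm}(a).

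For part (b) we must compare different thresholds. We first fix a spreading $C_j$ of the first cut $S_j(x)$, where $x=j-m$, for $j=0,1,\dots,m-1$ in turn. Choose $C_0$ arbitrarily. For $j\ge1$, begin with the moves that the given run makes left of $x$ before the move $(x,j)$. If wave $j$ is a left wave, finish arbitrarily. Otherwise, finish with the moves used for $C_{j-1}$. Those start just after $(x,j)$ and occur at sites $\le x-2$, so they remain legal when $(x,j)$ is omitted.

Thus, when the first cut steps left, $C_{j-1}$ differs from $C_j$ left of $x$ only by an extra chip at $x-1$, namely the smaller of the two chips at $x$ in $C_j$. It follows that
\begin{equation}\label{persist}
\begin{gathered}
\text{a chip strictly left of $x$ in $C_j$ has the same position}\\
\text{in the spreadings of all earlier cuts of that strand.}
\end{gathered}
\end{equation}
For odd $z$, put $a=(n-z)/2$, so that chip $z+1$ has rank $2a$. By Theorem~\ref{bounds}, it is the only large chip that can be at $-a$. The first cut of level $j$ is \emph{anchored} at $z$ if chip $z+1$ belongs to it and is at $-a$ in $C_j$.

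\begin{lemma}[Anchors]\label{anchors}
Let $z$ be odd.
\begin{enumerate}
\item If a strand is first at levels $j$ and $j-1$, and is left-tight for $z$ at level $j-1$ but not at level $j$, then it is anchored at $z$ from its birth through level $j-1$.
\item If $z$ is heavy in a left wave $j$, then the displaced strand is left-tight for $z$ at level $j$, and is anchored at $z$ from its birth through level $j$.
\item If the first cut of some level is anchored at $z$, then neither the first nor the second cut of that level is left-tight for any $z'\ge z+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=S_j(x)$ for the first cut of level $j$.

(1) The lost chip is small, since otherwise $S$ would be left-tight. So both chips at $x$ in $C_j$ are small. The $x+a\ge1$ large chips of $S$ therefore fill the sites $[-a,x-1]$ in $C_j$. Hence chip $z+1$ is at $-a<x$, in $C_j$ and also in $C_{j-1}$. Now apply \eqref{persist}.

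(2) The second cut $(S\cup\{\beta\})\setminus\{\gamma\}$ has values $(r,s,3)$, with $r=x+1+a\ge2$ and $s=(z+1)/2$. If $\gamma$ were large, the third cut would have values $(r+1,s,4)$. Then $\beta$ would be small by the mirror image of Lemma~\ref{steps}, and $S$ would contain $r+1$ large chips, contrary to \eqref{rbound}.

So $\gamma$ is small, and the move $(x,j)$ fires two small chips. In particular $z\ge3$, so $s\ge2$ and $a<m$. The third cut has values $(r,s-1,2)$. Since $z$ is odd, the mirror image of Lemma~\ref{steps} shows that $\beta$ is small. Hence $S$ has $r$ large chips and is left-tight.

In $C_j$ the sites $[-a,x]$ hold $r+1$ chips, so exactly one of them is small. That chip is at $x$, because one of the two small chips of the move $(x,j)$ belongs to $S$. As $-a<x$, the chip at $-a$ is large. Now apply \eqref{persist}.

(3) Let the level be $j$. Put $k=n-z'\le2a-2$ and $c=\lfloor k/2\rfloor<a$. By Lemma~\ref{separation}, it suffices to bring a chip greater than $z'$ to $-c$, starting from $C_j$ and without moving chip $z+1$.

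If $S$ is left-tight for $z'$, it has $x+1+c\ge1$ such chips. Fire $x,x-1,\dots,-c+1$ in turn. Only $x+c$ chips of $S$ are then right of $-c$, so one of the required chips is at $-c$.

If the second cut is left-tight and $S$ is not, then $x+1=-c$ and the chip between the two cuts exceeds $z'$. The given run has brought this chip to $x+1$ by the end of the period in which $u(x+1)=j$. From the moment at which the spreading starts, this needs only moves right of $x+1$. Those moves can also be made in $C_j$.
\end{proof}

\subsection{Counting Inversions}

Call a threshold $z$ \emph{bad} if the first $z$ entries of $w$ are not $1,\dots,z$ in some order. Call a chip $v$ \emph{trapped} if $w(v)=v$ and $v$ is bad. In that case $v-1$ is bad too.

\begin{lemma}\label{formula}
The number of inversions of $w$ is the number of bad thresholds plus the number of trapped chips.
\end{lemma}

\begin{proof}
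A chip $c=w(i)$ is \emph{high} if $c>i$ and \emph{low} if $c<i$. Its \emph{span} is the set of $z$ with $\min(i,c)\le z<\max(i,c)$. By Theorem~\ref{mainthm}(a), the high spans partition the bad thresholds, and so do the low spans. Two high chips, or two low chips, cannot form an inversion, since their spans would be nested. A chip with $w(v)=v$ is in two inversions if it is trapped, and in none otherwise.

A high chip and a low chip form an inversion exactly when their spans meet. The nonempty intersections partition the bad thresholds into intervals, and $v-1$ and $v$ lie in the same interval exactly when $v$ is trapped. So with $b$ bad thresholds and $\tau$ trapped chips, there are $(b-\tau)+2\tau$ inversions.
\end{proof}

We distribute these items among the waves as follows.
\begin{enumerate}
\item[(C1)] A deferred bad threshold is \emph{carried} by one of its hosts, chosen once and for all, and is charged to the wave in which that host is born.
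\item[(C2)] Any other bad threshold $z$ is carried by $P_z$, and is charged to the wave in which $P_z$ is born.
\item[(C3)] A trapped chip $v$ is charged to the wave in which the younger of $P_{v-1}$ and $P_v$ is born.
\end{enumerate}
In Example~\ref{ex2}, the threshold $3$ is deferred and is charged to wave $3$. The threshold $4$ is charged to wave $2$, and the trapped chip $4$ to wave $1$.

If $z$ is bad, then $P_z$ is critical for $z$ at level $0$. By Lemma~\ref{steps}, it is critical with excess $2$ all the way back to its birth, unless it is first or last at some level. If it is born first, the same lemma shows that it is left-tight for $z$ at some level where it is first. Together with Lemma~\ref{anchors}(2), this gives the following fact about a strand $P$ that is born first:
\begin{equation}\label{carried}
\begin{gathered}
\text{if $P$ carries $z$, then $z$ is odd and at most the index of $P$, and}\\
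\text{$P$ is left-tight for $z$ at some level where it is first.}
\end{gathered}
\end{equation}

\begin{lemma}\label{interior}
Trapped chips are charged only to interior waves. Each interior wave receives at most one charge, and receives none unless one of its two strands has bad index.
\end{lemma}

\begin{proof}
Let $v$ be trapped. At level $0$, the strand $P_{v-1}$ has values $(1,2,3)$ for the threshold $v$, and $P_v$ has values $(2,1,3)$ for the threshold $v-1$. By Lemma~\ref{steps}, each stays critical with excess $3$ back to its birth. So neither is ever first or last, and each also has excess $2$ for its own index throughout. Raising the threshold from $v-1$ to $v$ lowers the excess of a cut containing $v$, and raises that of any other cut. Hence the two strands, which are adjacent whenever both exist, always have the chip $v$ between them.

The younger strand cannot be the second cut born in a left wave, as both neighbors of that cut have been first. By symmetry it is born in an interior wave, and $(P_{v-1},P_v)$ is one of $(A,L)$, $(L,R)$, $(R,B)$ in \eqref{birth}.

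In the case $(L,R)$ we have $v=h$. Lemma~\ref{births} for the threshold $v-1$ shows that $f\le v-1$. For the threshold $v$ it then gives a deep cut of excess $4$, contrary to Lemma~\ref{deep}. In the case $(A,L)$ we have $v=f$. Lemma~\ref{births} for the threshold $v-1$ gives $h<f$. For the threshold $v$ it shows that the strand of $A$ was deep, so $v$, the index of $L$, is deferred. The case $(R,B)$ is the mirror image.

An interior wave receives no charge from (C1), since hosts are born first or last. If it receives the index of $L$ by (C2), then Lemmas~\ref{births} and~\ref{deep} show that $h<f$. Likewise, receiving the index of $R$ requires $h>g$.

So there is no charge if $f<h<g$. If $h<f$, the only possible charges are the index of $L$, when that index is bad and not deferred, and the chip $f$, when that index is bad and deferred. The case $h>g$ is symmetric.
\end{proof}

\begin{lemma}\label{ends}
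A strand that is born first or last carries at most one threshold. Each left or right wave receives at most one charge.
\end{lemma}

\begin{proof}
Suppose $P$ is born first and carries $z<z'$. By \eqref{carried}, $z'\ge z+2$ and $z$ is less than the index of $P$. So $P$ is a host of $z$, and it is anchored at $z$ at every level where it is first. It is left-tight for $z'$ at one of these levels, contrary to Lemma~\ref{anchors}(3).

Now let $P$ and $Q$ be the first and second strands born in a left wave, and suppose that they carry $z$ and $z'$. The strand $Q$ is never first or last, so $z'$ is its index and $z'>z$. As $z'$ is even and $Q$ is critical for $z'$ at birth, $Q$ is then left-tight for $z'$. Let $S_j(x)$ be the cut of $P$ at birth, and put $a=(n-z)/2$.

Suppose this cut is anchored at $z$. Lemma~\ref{anchors}(3) forces $z'=z+1$, so $z$ is the index of $P$. The cut of $Q$ contains chip $z+1$ and $x+1+a\ge1$ greater chips.

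Suppose it is not anchored at $z$. By Lemma~\ref{anchors}(2), $z$ is again the index of $P$. By \eqref{carried} and Lemma~\ref{anchors}(1), the cut is left-tight for $z$, so it has $x+1+a\ge1$ chips greater than $z$. The chip between $P$ and $Q$ exceeds $z'$, since otherwise $P$ would violate \eqref{rbound} for $z'$.

In both cases the cut of $Q$ has $x+2+a\ge2$ chips greater than $z$, so $z$ is heavy in this wave. The displaced strand is right of $P=P_z$, so $z$ is deferred. But then $z$ is carried by a host, and not by $P_z$.
\end{proof}

Only wave $m$ can now receive two charges.

\begin{lemma}\label{top}
If wave $m$ receives two charges, then $m\ge2$ and wave $m-1$ receives none.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the strands born in wave $m$, with cuts $S=S_{m-1}(-1)$ and $S'=S_{m-1}(0)$. Suppose they carry $z$ and $z'$. By \eqref{carried} and its mirror image, $z$ is odd, $z'$ is even, and $z<z'$. Let $\zeta$ be the chip between $S$ and $S'$.

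We claim that $S$ is not left-tight for $z$. Suppose it is. Then $z+1\in S$, by \eqref{rbound} for the threshold $z+1$. Also $S$ has $s=(z+1)/2$, so it is right-tight for $z$ as well. Since $S'$ has $s\le(z-1)/2$, we get $\zeta\le z$. If $S'$ were right-tight for $z'$, the mirror argument would give $\zeta>z'$, which is impossible. So by the mirror images of \eqref{carried} and Lemma~\ref{anchors}(1), $S'$ is anchored at $z'$, and in particular $z'\notin S'$. Hence $z'\ne z+1$, and so $z\le z'-2$. As $S$ is second from the right and is right-tight for $z$, this contradicts the mirror image of Lemma~\ref{anchors}(3).

By symmetry, $S'$ is not right-tight for $z'$. So each strand becomes tight at a later level, while it is still first or last. Therefore $m\ge2$ and wave $m-1$ is interior. By Lemma~\ref{anchors}(1), the strands $P$ and $P'$ are anchored at $z$ and $z'$ at both levels $m-1$ and $m-2$.

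Suppose wave $m-1$ receives a charge. By Lemma~\ref{interior} and symmetry, we may assume that its cut $L$ has bad index $y$. Then $y$ is even, $z<y\le z'-2$, and $L$ is critical for $y$, with values $(r,s,2)$. No cut of level $m-1$ is deep, so by Lemma~\ref{births} the strand $P'$ has values $(r+1,s-1,2)$ at level $m-2$. If $s\ge2$, it is right-tight for $y$ there, contrary to the mirror image of Lemma~\ref{anchors}(3).

So $s=1$. Since $L$ has $m$ chips, $r=m-y+1$, and the excess is $4-y$. Hence $y=2$ and $z=1$. But $S$ cannot be anchored at $1$, because the site $-m$ is empty in $C_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Part (a) was proved after Lemma~\ref{deep}. By Lemmas~\ref{interior}, \ref{ends}, and~\ref{top}, the $m$ waves receive at most $m$ charges in all. By Lemma~\ref{formula}, the number of charges is the number of inversions.
\end{proof}

\section{Related Results}\label{related}

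\subsection{An Even Number of Chips}

The proof above does not use the sorting theorem, which we can now recover.

\begin{corollary}[{\cite[Theorem 13]{HMP}}, see also \cite{KL}]\label{even}
Every run with $2m$ chips ends in sorted order.
\end{corollary}

\begin{proof}
Add a chip $2m+1$ at the origin and never fire it. The other chips end with the origin empty, so this is a complete run with $2m+1$ chips. The added chip is in $m$ inversions. By Theorem~\ref{mainthm}(b) there are no others.
\end{proof}

\subsection{The Possible Numbers of Inversions}

\begin{corollary}
With $2m+1$ chips, the numbers of inversions that occur are exactly $0,1,\dots,m$.
\end{corollary}

\begin{proof}
For $0\le i\le m$, never fire the chip $m+1+i$. The other chips sort by Corollary~\ref{even}, which leaves exactly $i$ inversions. Theorem~\ref{mainthm}(b) excludes larger values.
\end{proof}

\subsection{Forbidden Patterns}

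\begin{corollary}
Every final permutation avoids the patterns $3412$, $3421$, $4312$, and $4321$.
\end{corollary}

\begin{proof}
In each pattern, two chips precede two chips that are smaller than both. Let $z$ be the position in $w$ of the second of the four. Either the first two both exceed $z$, or the last two are both at most $z$. In each case at least two of the first $z$ entries exceed $z$, contrary to Theorem~\ref{mainthm}(a).
\end{proof}

Example~\ref{ex1} shows that the pattern $321$ does occur.

\section{Discussion}\label{discussion}

With an even number of chips, the moves of the diamond involve no choices. With an odd number, an interior wave has one move with three chips present, and Lemma~\ref{interior} allows that choice to account for at most one inversion. The separation lemma controls the disorder that enters the diamond from its sides.

Theorem~\ref{mainthm} settles the worst case, but two questions remain. First, it does not characterize the final permutations. For $n=5$ there are $14$ permutations satisfying (a) and (b), of which $12$ occur \cite{OEIS}. Second, \cite{HMP} conjectures that under three natural random firing rules, an odd number of chips sorts with probability tending to $1/3$. We have not proved this. An approach through waves would also need probabilistic control of the sites $p_j$, which our argument allows to be arbitrary.

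\end{document}
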